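\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\fl}{_\flat}
\newcommand{\dd}{\partial\overline{\partial}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\title{Obstructions to Extrinsic Symmetries of Ricci-flat Metrics on Calabi--Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ricci-flat metrics on Calabi--Yau manifolds are mostly known through approximations, which benefit from every symmetry that can be built into them. Mirjani\'c and Mishra conjectured that on a hypersurface $Q=0$ the Ricci-flat potential extends to the ambient space with all the symmetries of $\norm{\nabla Q}$. On Fermat hypersurfaces it would then depend only on the absolute values of the coordinates. We prove that this is false for the Fermat K3, the Fermat quintic, and every higher-dimensional Fermat Calabi--Yau. We also determine the unitary symmetries of $\norm{\nabla Q}$ for every smooth hypersurface, and show that a smooth invariant extension exists for three types of polynomial. It exists for no other polynomial in dimension at most three, and for no generic polynomial of any other type in higher dimensions. Finally, we prove that K\"ahler approximations built from absolute values have a strictly positive loss floor on Fermat manifolds, and identify the features that they lack.
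\end{abstract}

\section{Introduction}

Yau's theorem \cite{yau} gives a Calabi--Yau manifold one Ricci-flat metric in each K\"ahler class, and string compactifications need this metric in order to predict masses and couplings. The theorem supplies no formula, so in practice the metric is approximated with algebraic potentials \cite{donaldson,hn} or neural networks \cite{larfors}. Any property that can be built into an ansatz makes these computations cheaper. It therefore matters which properties are exact.

Mirjani\'c and Mishra \cite{mm} proposed a striking one. From the behaviour of trained networks, they conjectured that the potential of the flat metric has \emph{extrinsic symmetries}, which act on the ambient projective space without preserving the hypersurface. This conjecture is the central theoretical claim of their paper. It underlies their ModNet architecture, their symbolic potentials, and one of their exact formulae. A recent review still lists it as a conjecture \cite{review}.

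In this paper we disprove it. The conjecture was tested on the Fermat family and on the $0$--$1$ mixed family, and it fails on every smooth member of both in dimension at least two. No regularity of the extension is needed for this. At almost every point, the potential differs from its value at another point that the conjectured symmetry identifies with it.

We then find where the conjecture does hold. The answer depends on how the defining polynomial splits into summands in orthogonal sets of variables. For unitary symmetries and smooth extensions, our classification covers every smooth cubic curve, quartic surface and quintic threefold. In higher dimensions it covers every splitting type, in some cases up to a null set of polynomials. The proof shows that an extrinsic symmetry would force the metric to have a rotational symmetry near a special point. Such a local symmetry would continue to a global Killing field, which cannot exist. The arguments use no numerical input.

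The paper is organised as follows. Section~\ref{sec:background} recalls the conjecture, related work, and the classical results we use. Section~\ref{sec:main} computes the symmetries of $\norm{\nabla Q}$ and states the classification, which is proved in Section~\ref{sec:local}. Section~\ref{sec:approx} draws the consequences for neural and symbolic approximations. Longer proofs are collected in Appendix~\ref{sec:proofs}.

\section{Background and Related Work}
\label{sec:background}

\subsection{Calabi--Yau Hypersurfaces}

We call a homogeneous polynomial \emph{nonsingular} if its gradient vanishes only at the origin. Let $Q$ be nonsingular of degree $N=n+1\geq3$ in $Z_0,\dots,Z_n$. Then $X=\{Q=0\}\subset\PP^n$ is a Calabi--Yau of dimension $d=N-2$. Its holomorphic volume form $\Omega$ is the residue of
\begin{equation}
\label{eq:residue}
    Q^{-1}\sum_i(-1)^iZ_i\,dZ_0\wedge\dots\wedge\widehat{dZ_i}\wedge\dots\wedge dZ_n .
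\end{equation}
The Ricci-flat metric $g\fl$ in the Fubini--Study class has K\"ahler form
\begin{equation*}
    \omega\fl=i\dd\left(\log\norm{Z}^2+\phi\right),\qquad \phi:X\to\RR ,
\end{equation*}
and is characterised by the Monge--Amp\`ere equation $\det g\fl=\kappa\abs{\Omega}^2$ with $\kappa$ constant. The function $\phi$ is unique up to an additive constant. Hence it is invariant under every unitary or antiunitary map that preserves $X$. It is real analytic by elliptic regularity \cite{morrey}.

\subsection{The Extrinsic Symmetries Conjecture}

\begin{conj}[{\cite[Conjecture 3.2]{mm}}]
\label{conj}
    The function $\phi$ has an extension $\phi^\PP:\PP^n\to\RR$ whose symmetry group satisfies $\Sym(\phi^\PP)=\Sym(\norm{\nabla Q})$.
\end{conj}

In particular, the conjecture asks for an extension that is invariant under
\begin{equation*}
    G_Q=\left\{A\in U(N):\ \norm{\nabla Q(AZ)}=\norm{\nabla Q(Z)}\text{ for all }Z\right\},
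\end{equation*}
and this is the statement we study. For the Fermat polynomial $\sum Z_i^N$, the group $G_Q$ contains all phase rotations, so $\phi$ would be a function of the $\abs{Z_i}$ \cite[Proposition 4.1]{mm}.

Later work has produced further symbolic approximations \cite{ll,clln}, ambient lifts of balanced metrics \cite{balanced}, and a study of the intrinsic isometries and volume ratios \cite{edges}. Closest to our question is the numerical study of Eng \cite{eng}, which probes phase dependence on the Fermat quintic by adding one phase-sensitive invariant to libraries built from absolute values. On the Fermat quartic, Douglas et al.\ \cite{douglas} have given an approximate metric with certified error bounds. We know of no earlier proof or disproof of Conjecture~\ref{conj} for a Fermat manifold with $d\geq2$. For the Fermat cubic, dependence on absolute values alone follows from the discrete symmetries \cite[Proposition 4.2]{mm}.

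\subsection{Rigidity Theorems}

We rely on two classical facts.

\begin{lemma}
\label{lem:killing}
    If $d\geq2$, a Killing field of $g\fl$ that is defined on a connected open subset of $X$ and vanishes at a point is zero.
    \begin{proof}
        By the Lefschetz theorem $X$ is simply connected. On a simply connected real analytic Riemannian manifold, every Killing field on a connected open set extends globally \cite{nomizu}. On a compact Ricci-flat manifold, every global Killing field is parallel \cite{bochner}.
    \end{proof}
\end{lemma}

\begin{theorem}[Kobayashi \cite{kobayashi}]
\label{thm:kobayashi}
    If $B$ is a compact complex manifold with ample canonical bundle, then the symmetric powers of its tangent bundle satisfy $H^0(B,S^bTB)=0$ for all $b\geq1$.
\end{theorem}

The latter follows from Bochner's formula for the negative K\"ahler--Einstein metric on $B$.

\section{Extrinsic Symmetries of Split Polynomials}
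\label{sec:main}

\subsection{Symmetries of the Gradient Norm}

A \emph{splitting} of $Q$ is an orthogonal decomposition $\CC^N=V_1\oplus\dots\oplus V_r$ into non-zero subspaces such that $Q=Q_1+\dots+Q_r$, where $Q_j$ depends only on the component $Z^{(j)}\in V_j$. Each $Q_j$ is then nonsingular on $V_j$. Let $\Gamma_Q=\{A\in U(N):Q\circ A=Q\}$.

\begin{prop}
\label{prop:group}
    There is a unique splitting of $Q$ that refines all others. Let $T_Q\cong U(1)^r$ be the torus that multiplies each of its subspaces by a phase. Then $\Gamma_Q$ normalises $T_Q$, and $G_Q=\Gamma_QT_Q$.
    \begin{proof}
        See Appendix~\ref{app:group}.
    \end{proof}
\end{prop}

We call the subspaces of this finest splitting the \emph{blocks} of $Q$, and the list of their dimensions its \emph{type}. Since $\Gamma_Q$ preserves $X$ and $\phi$, averaging a $T_Q$-invariant extension over $\Gamma_Q$ gives a $G_Q$-invariant one. The question is therefore entirely about $T_Q$.

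\subsection{Flips}

Suppose that $Q=Q_1+Q_2+Q_3$ is a splitting, not necessarily the finest. At a point of $X$, the numbers $Q_1,Q_2,Q_3$ are the sides of a triangle in $\CC$. The torus can reflect this triangle. On the connected dense open set $X^\circ=X\cap\{Q_1Q_2Q_3\neq0\}$, define the \emph{flip}
\begin{equation}
\label{eq:flip}
    Z^*=\big(\alpha_1Z^{(1)},\alpha_2Z^{(2)},\alpha_3Z^{(3)}\big),\qquad \alpha_j^N=\overline{Q_j(Z)}/Q_j(Z).
\end{equation}
Then $Q_j(Z^*)=\overline{Q_j(Z)}$, so $[Z^*]$ lies on $X^\circ$ and in the $T_Q$-orbit of $[Z]$. Each local branch of the flip is a real analytic diffeomorphism, whose inverse is another branch.

Different choices of roots differ by elements of $\Gamma_Q$. Hence $\phi^*(Z)=\phi(Z^*)$ is a well-defined real analytic function on $X^\circ$, and either $\phi^*=\phi$ everywhere or $\phi^*\neq\phi$ almost everywhere. In the second case $\phi$ has no $T_Q$-invariant extension at all, however irregular.

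\subsection{The Classification}

We say that $Q$ is \emph{obstructed} if $\phi$ has no smooth $T_Q$-invariant extension and, in case $Q$ has at least three blocks, there is also a flip with $\phi^*\neq\phi$ almost everywhere.

\begin{theorem}[Classification of Extrinsic Symmetries]
\label{thm:main}
    Let $Q$ be nonsingular of degree $N=d+2$ in $N$ variables.
    \begin{enumerate}
        \item[(a)] If $Q$ has type $(N)$, $(1,N-1)$ or $(1,1,1)$, then $\phi$ has a smooth $G_Q$-invariant extension.
        \item[(b)] If $d\geq2$ and $Q$ has a block of dimension two, or two blocks of dimension one, then $Q$ is obstructed.
        \item[(c)] Fix an orthogonal decomposition of $\CC^N$ whose dimensions are not among those in (a). Among the nonsingular $Q$ that split along it, all those outside a closed set of measure zero are obstructed.
    \end{enumerate}
    \begin{proof}
        See Section~\ref{sec:local}.
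    \end{proof}
\end{theorem}

For $d\leq3$, parts (a) and (b) cover every polynomial, as Table~\ref{tab:types} shows. In every dimension $d\geq2$, the Fermat polynomial has $N$ blocks of dimension one. The $0$--$1$ mixed polynomial $\sum Z_i^N-N\psi Z_0^nZ_1$ of \cite{mm} has at least $d$ such blocks, and at least three blocks in total. Thus Conjecture~\ref{conj} is false for both, for every $\psi$ at which $X$ is smooth.

\begin{table}[ht]
    \centering
    \caption{All types of defining polynomial in dimension $d\leq3$.}
    \label{tab:types}
    \smallskip
    \begin{tabular}{lll}
    \toprule
    & Smooth invariant extension & Obstructed\\
    \midrule
    Torus & $(3)$, $(1,2)$, $(1,1,1)$ & none\\
    K3 & $(4)$, $(1,3)$ & $(2,2)$, $(1^2,2)$, $(1^4)$\\
    Quintic & $(5)$, $(1,4)$ & $(2,3)$, $(1^2,3)$, $(1,2,2)$, $(1^3,2)$, $(1^5)$\\
    \bottomrule
    \end{tabular}
\end{table}

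\section{Local Properties of \texorpdfstring{$\phi$}{Phi}}
\label{sec:local}

\subsection{Formal Symmetry at a Fixed Point}
\label{sec:formal}

Consider a splitting $Q=F(Z')+P(z)$ with $Z'\in\CC^l$, $z\in\CC^k$ and $l\geq2$. Choose $e\neq0$ with $F(e)=0$. The point $o=[e:0]\in X$ is fixed by the circle $z\mapsto e^{i\theta}z$. We say that $\phi$ is \emph{formally symmetric} at $o$ if its Taylor series there is the restriction to $X$ of a circle-invariant formal power series on $\PP^n$.

Since $dF_e\neq0$ and $dF_e(e)=0$, we can parameterise a hypersurface in $\CC^l$ through $e$, transverse to $\CC e$, by a holomorphic germ $\gamma(u,y)$ with
\begin{equation*}
    F(\gamma(u,y))=-u,\qquad \gamma(0,0)=e,\qquad (u,y)\in\CC\times\CC^{l-2}.
\end{equation*}
In the chart $[\gamma(u,y):z]$ of $\PP^n$, the Calabi--Yau is the graph $u=P(z)$. Thus $(y,z)$ are coordinates on $X$.

The \emph{charge} of a monomial is its degree in $z$ minus its degree in $\bar z$. Let $\mathcal A_P$ be the ring of formal series in $y,\bar y,z,\bar z$ that can be written as series in $y$, $\bar y$, $z_i\bar z_j$, $P$ and $\bar P$. Formal symmetry means precisely that $\phi\in\mathcal A_P$. A real series lies in $\mathcal A_P$ if and only if all its charges are multiples of $N$ and, in each total degree,
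\begin{equation}
\label{eq:divisible}
    \text{its part of charge $mN$ is divisible by $P^m$, for every $m\geq1$.}
\end{equation}
The charges of $\phi$ are always multiples of $N$, because multiplying $z$ by an $N$-th root of unity is an element of $\Gamma_Q$.

\begin{lemma}
\label{lem:formal}
    Each of the following implies that $\phi$ is formally symmetric at $o$.
    \begin{enumerate}
        \item[(i)] $\phi$ has a smooth circle-invariant extension.
        \item[(ii)] $P=P_1+P_2$ splits, and $\phi^*=\phi$ for the splitting $F+P_1+P_2$.
        \item[(iii)] $l=2$, $F=F_1+F_2$ splits, and $\phi^*=\phi$ for the splitting $F_1+F_2+P$.
    \end{enumerate}
    \begin{proof}
        For (i), take the Taylor series of the extension.

        For (ii), write $z=(z',z'')$ and recall that $F=-P$ on $X$. After dividing \eqref{eq:flip} by the phase that multiplies $Z'$, the flip becomes
        \begin{equation*}
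            (y,z',z'')\mapsto(y,\beta_1z',\beta_2z''),\qquad \beta_j^N=\frac{\bar P_j\,P}{P_j\,\bar P}.
        \end{equation*}
        The $\beta_j$ do not change under $(y,z)\mapsto(ty,te^{i\theta}z)$ with $t>0$. So the part $f$ of $\phi$ with a given total degree and charge $mN>0$ is itself invariant under the flip.

        By $\Gamma_Q$-invariance, each monomial of $f$ has charges $m_1N$ in $z'$ and $m_2N$ in $z''$, with $m_1+m_2=m$. The flip multiplies it by $(P/\bar P)^m\prod_j(\bar P_j/P_j)^{m_j}$. Clearing denominators, we find that $P^m$ divides $\bar P^m\abs{P_1P_2}^{2M}f$ in $\CC[y,\bar y,z,\bar z]$ for large $M$. Now $P$ is coprime to $\bar P$, $\bar P_1$ and $\bar P_2$. It is also coprime to $P_1$ and $P_2$, since a factor shared with one would divide both, and they involve different variables. Hence $P^m$ divides $f$.

        For (iii), we are free to choose $\gamma$ with $F_1(\gamma(u))=1-u/2$ and $F_2(\gamma(u))=-1-u/2$, after rescaling $e$. The flip replaces $\gamma(u)$ by $\gamma(\bar u)$, so it reads $z\mapsto\alpha z$ with $\alpha^N=\bar P/P$. Let $\phi_{pq}$ be the part of bidegree $(p,q)$ in $(z,\bar z)$. Applying $\phi^*=\phi$ at the points $tz$, for small $t\in\CC\setminus\{0\}$, gives
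        \begin{equation*}
            \sum_{p,q}\phi_{pq}(z)\,t^p\bar t^{\,q}=\sum_{p,q}\phi_{pq}(z)\left(\bar P/P\right)^{(p-q)/N}t^q\bar t^{\,p}.
        \end{equation*}
        For $p-q=mN>0$ we obtain $P^m\phi_{qp}=\bar P^m\phi_{pq}$, so $P^m$ divides $\phi_{pq}$.
    \end{proof}
\end{lemma}

\subsection{Summands in One Variable}

For $k=1$, condition \eqref{eq:divisible} is automatic. This gives the individual $U(1)$ symmetry of \cite[Proposition 3.3]{mm} unconditionally, provided that only one variable is rotated.

\begin{prop}
\label{prop:one}
    If $Q=F(Z')+cz^N$ with $z\in\CC$, then $\phi$ has a smooth extension that is independent of $\arg z$.
    \begin{proof}
        We cover $\PP^n$ by circle-invariant open sets. On $\{F\neq0\}$, use the function $\phi[Z':(-F/c)^{1/N}]$, which does not depend on the choice of root. On $\{\abs{F}\neq\abs{cz^N}\}$, which misses $X$, use zero. Near a point with $F=z=0$, take the convergent Taylor series of $\phi$. In it replace $z^{q+mN}\bar z^q$ by $\abs{z}^{2q}(u/c)^m$, and likewise for the conjugate monomials. The result converges on an invariant neighbourhood and restricts to $\phi$. An invariant partition of unity joins these local extensions.
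    \end{proof}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
    It suffices to find a smooth $T_Q$-invariant extension. For type $(N)$ the torus acts trivially on $\PP^n$. Type $(1,N-1)$ is Proposition~\ref{prop:one}. Type $(1,1,1)$ is the case $N=3$ of Proposition~\ref{prop:features}, whose proof is independent of this section.
\end{proof}

\subsection{Summands in Two Variables}

Now let $l=2$ and $k=d\geq2$, so that there are no $y$ coordinates. On a Fermat manifold, $o$ is then a pseudo-origin in the sense of \cite{mm}. A local potential for $g\fl$ is
\begin{equation}
\label{eq:K}
    K(z)=\log\left(\norm{\gamma(P(z))}^2+\norm{z}^2\right)+\phi(z).
\end{equation}
The first term lies in $\mathcal A_P$, so formal symmetry is equivalent to $K\in\mathcal A_P$. We first show, without assuming any extrinsic symmetry, that $K$ must contain a particular kind of term.

\begin{prop}
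\label{prop:term}
    There are coordinates $\tilde z$ at $o$, with $z=h(P(\tilde z))\,\tilde z$ for a holomorphic germ $h$ satisfying $h(0)=1$, that have the following property. For some $p>q\geq1$, the part $H$ of $K$ of bidegree $(p,q)$ in $\tilde z$ is non-zero and harmonic for the constant metric $g\fl(o)$.
    \begin{proof}
        First we make the volume form constant. Pulling \eqref{eq:residue} back by $(\gamma(u),z)$ and taking the residue gives
        \begin{equation*}
            \Omega=\pm b(P(z))\,dz_1\wedge\dots\wedge dz_d,\qquad b=\gamma_0\gamma_1'-\gamma_1\gamma_0',\qquad b(0)\neq0 .
        \end{equation*}
        Write $b(u)/b(0)=\sum b_ju^j$, and set
        \begin{equation*}
            \eta(u)=\sum_{j\geq0}\frac{b_ju^j}{1+jN/d},\qquad \tilde z=\eta(P(z))^{1/d}z .
        \end{equation*}
        By the matrix determinant lemma and Euler's identity, this map has Jacobian determinant $\eta+\frac Ndu\eta'=b(u)/b(0)$, where $u=P(z)$. So $\Omega$ has a constant coefficient in the coordinates $\tilde z$. Moreover, $P(\tilde z)=u\,\eta(u)^{N/d}$ is an invertible function of $u$, so the inverse map has the stated form.

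        Next, let $K_{pq}$ be the parts of $K$ in the coordinates $\tilde z$. Those with $pq=0$ do not affect the metric. Suppose that $K_{pq}=0$ for all $p>q\geq1$. Since $K$ is real and analytic, $g\fl$ is then invariant under $\tilde z\mapsto e^{i\theta}\tilde z$ near $o$, contradicting Lemma~\ref{lem:killing}. We may therefore choose $H=K_{pq}\neq0$ with $p>q\geq1$ and $p+q$ minimal.

        In linear coordinates orthonormal for $g\fl(o)$, the Monge--Amp\`ere equation reads $\det(I+M)=1$, where $I+M$ is the complex Hessian of $K$ and $M(0)=0$. Thus $\operatorname{tr}M$ is a linear combination of products of at least two entries of $M$. In total degree $p+q-2$, these products involve only $K_{p'q'}$ with $p',q'\geq1$ and $p'+q'<p+q$. By minimality they have charge zero. The part of bidegree $(p-1,q-1)$ of the equation is therefore $\Delta H=0$, where $\Delta=\sum\partial_i\overline{\partial}_i$.
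    \end{proof}
\end{prop}

The following algebraic statement is the heart of the obstruction.

\begin{lemma}[Harmonic Divisibility]
\label{lem:harmonic}
    Let $P$ be nonsingular of degree $N$ in $k$ variables, where $2\leq k<N$, and let $m,q\geq1$. A harmonic polynomial of bidegree $(q+mN,q)$ that is divisible by $P^m$ is zero.
    \begin{proof}
        See Appendix~\ref{app:harmonic}.
    \end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
    The hypothesis gives a splitting $Q=F+P$ with $l=2$. Suppose that $K\in\mathcal A_P$. The substitution $z=h(P(\tilde z))\tilde z$ multiplies $z_i\bar z_j$ by $\abs{h(P)}^2$ and $P$ by $h(P)^N$, so it preserves $\mathcal A_P$. Hence the polynomial $H$ of Proposition~\ref{prop:term} has $p-q=mN$ with $m\geq1$, and it is divisible by $P^m$. A linear change of coordinates makes $g\fl(o)$ standard and keeps $P$ nonsingular. Lemma~\ref{lem:harmonic} now gives $H=0$, a contradiction.

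    So $\phi$ is not formally symmetric at $o$, and Lemma~\ref{lem:formal}(i) rules out a smooth invariant extension. If $Q$ has at least three blocks, then $P$ or $F$ splits. Part (ii) or (iii) of the same lemma then gives a flip with $\phi^*\not\equiv\phi$.
\end{proof}

\subsection{Larger Summands}

For $l\geq3$, the $y$ coordinates allow harmonic terms such as $P(z)\bar y_1$, and the argument above no longer applies. On Fermat manifolds, permutation symmetry makes up for this.

\begin{prop}
\label{prop:fermat}
    Let $X$ be Fermat and let $o=[1:\sqrt[N]{-1}:0:\dots:0]$. For every $2\leq k\leq d$, the function $\phi$ is not formally symmetric at $o$ for the circle that rotates the last $k$ coordinates together.
    \begin{proof}
        See Appendix~\ref{app:fermat}.
    \end{proof}
\end{prop}

A single example then suffices, because the metric depends analytically on $Q$.

\begin{prop}
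\label{prop:generic}
    Fix an orthogonal decomposition $V_1\oplus\dots\oplus V_r$ with $3\leq\dim V_1\leq N-2$, and let $\mathcal U$ be the set of nonsingular $Q$ that split along it. For all $Q\in\mathcal U$ outside a closed null set, there is a point of $X\cap\PP(V_1)$ at which $\phi$ is not formally symmetric for the circle that rotates $V_1^\perp$.
    \begin{proof}
        See Appendix~\ref{app:generic}.
    \end{proof}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
    All decompositions with $d=1$ are listed in (a), so $d\geq2$. If the decomposition has a subspace of dimension two, or two of dimension one, then so does every refinement, and (b) applies. Otherwise it has two subspaces $V_1,V_2$ of dimension at least three. Apply Proposition~\ref{prop:generic} to each, and discard both null sets. For the remaining $Q$, Lemma~\ref{lem:formal}(i) rules out a smooth invariant extension. If $Q$ has at least three blocks, its restriction to $V_1^\perp$ or to $V_2^\perp$ splits, and Lemma~\ref{lem:formal}(ii) gives a flip with $\phi^*\not\equiv\phi$.
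\end{proof}

\section{Consequences for Approximations to \texorpdfstring{$\phi$}{Phi}}
\label{sec:approx}

\subsection{A Floor for the Loss}

For an approximation $\hat\phi$, let $\hat\omega=i\dd(\log\norm{Z}^2+\hat\phi)$ on $X$. Its $\sigma$-measure is the mean of $\abs{1-\hat\omega^d/\omega\fl^d}$ with respect to $\omega\fl^d$.

\begin{theorem}[Loss Floor]
\label{thm:floor}
    Let $Q$ be obstructed with at least three blocks. There is $\sigma_0>0$, depending only on $Q$, such that every $T_Q$-invariant $\hat\phi$ that is $C^2$ on $X$ and satisfies $\hat\omega\geq0$ has $\sigma$-measure at least $\sigma_0$.
    \begin{proof}
        We use the integration by parts from Calabi's uniqueness argument; see \cite{blocki} for related stability estimates. Let $v=\hat\phi-\phi-c$ and $\chi=\operatorname{arsinh}v$, with the constant $c$ chosen so that $\chi$ has mean zero. We have $\omega\fl^d-\hat\omega^d=-i\dd v\wedge\Xi$, where $\Xi=\sum_{j=0}^{d-1}\omega\fl^j\wedge\hat\omega^{d-1-j}\geq\omega\fl^{d-1}$. Hence
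        \begin{equation*}
            \int_X\arctan(v)\,(\omega\fl^d-\hat\omega^d)=\int_X\frac{i\partial v\wedge\overline\partial v}{1+v^2}\wedge\Xi\ \geq\int_Xi\partial\chi\wedge\overline\partial\chi\wedge\omega\fl^{d-1}.
        \end{equation*}
        The equality holds for smooth $v$ by Stokes' theorem, and for $C^2$ functions by approximation. Since $\arctan$ is bounded, the Poincar\'e inequality for $g\fl$ gives $\int\chi^2\omega\fl^d\leq C\sigma$, with $C$ depending only on $Q$.

        Now choose a closed ball $D\subset X^\circ$ on which a branch of the flip is a diffeomorphism onto its image and $\abs{\phi^*-\phi}\geq2\varepsilon>0$. By invariance $\hat\phi(Z^*)=\hat\phi(Z)$, so $\abs{v(Z^*)-v(Z)}\geq2\varepsilon$ on $D$. It follows that $\chi(Z)^2+\chi(Z^*)^2\geq(\operatorname{arsinh}\varepsilon)^2$ on $D$. Integrating over $D$ bounds $\int\chi^2\omega\fl^d$ below by a positive constant independent of $\hat\phi$.
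    \end{proof}
\end{theorem}

On Fermat manifolds with $d\geq2$, this applies to ModNet at any width and depth, and to every symbolic expression in the power sums $s_k$ of \cite{mm}, whenever they define a metric. Positivity is automatic if the pointwise loss stays below $1$. Indeed, $\hat\omega$ is then nondegenerate everywhere, and it is positive at a minimum of $\hat\phi$.

\subsection{Exact Features for the Fermat Family}

The floor is removed by restoring a few features of the kind used in the graph network pipeline of \cite{mm}. Let $Q=\sum W_i$ with $W_i=c_iZ_i^N$. Normalise $\norm{Z}=1$, and put $x_i=\abs{Z_i}^2$ and $t_{ij}=\Re(W_i\overline{W_j})$.

\begin{prop}
\label{prop:features}
    The potential $\phi$ is a smooth function of the $x_i$ and of the $N(N-3)/2$ features $t_{ij}$ with $1\leq i<j\leq n$ and $(i,j)\neq(1,2)$.
    \begin{proof}
        Rotate the coordinates so that $c_i>0$, and embed $\PP^n$ in the Hermitian matrices by $Z\mapsto ZZ^\dagger$. Conjugation and the diagonal matrices of $N$-th roots of unity generate a finite group, which acts linearly and preserves $\phi$. Extend $\phi$ smoothly and average over this group. By Schwarz's theorem \cite{schwarz}, a smooth invariant of a compact linear group is a smooth function of finitely many polynomial invariants.

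        On $\PP^n$, the polynomial invariants are spanned by monomials in $x$ times real parts of products of the $W_i\overline{W_j}$. Each term of such a real part contains an even number of imaginary parts, and
        \begin{equation*}
            \Im(W_i\overline{W_j})\,\Im(W_a\overline{W_b})=t_{ia}t_{jb}-t_{ib}t_{ja}.
        \end{equation*}
        So the invariants are polynomials in $x$ and $t$. On $X$ we have $t_{ii}=c_i^2x_i^N$ and $\sum_it_{ij}=0$. These relations eliminate the $t_{0j}$, and $t_{00}=\sum_{i,j\geq1}t_{ij}$ then eliminates $t_{12}$.
    \end{proof}
\end{prop}

The torus thus needs no additional features, while two suffice for K3 and five for the quintic.

\subsection{Where the Phases First Appear}

Mirjani\'c and Mishra note that, if their conjecture fails, one would have to explain why the phases matter so little. The next statement is a partial answer. Let $c_i=1$ and $M_a=\sum_ix_i^aW_i$.

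\begin{prop}
\label{prop:degree}
    On a Fermat Calabi--Yau, every $\Gamma_Q$-invariant polynomial of bidegree $(\nu,\nu)$ with $\nu\leq N+1$ equals a symmetric polynomial in the $x_i$. For $\nu=N+2$, the same holds up to a constant multiple of $\abs{M_1}^2$.
    \begin{proof}
        Since $\nu<2N$, invariance under roots of unity leaves only monomials in $x$ and terms $f_{ij}(x)W_i\overline{W_j}$ with $i\neq j$ and $\deg f_{ij}=\nu-N$. By permutation invariance, $f_{ij}$ is one fixed polynomial in $x_i,x_j$ whose coefficients are symmetric in all the variables. Including the terms with $i=j$ changes the sum by a symmetric polynomial in $x$. We obtain a combination of the $M_a\overline{M_b}$ with $a+b\leq\nu-N$. On $X$ we have $M_0=Q=0$, so only $a=b=1$ can survive.
    \end{proof}
\end{prop}

Donaldson's balanced potentials are unique, and hence invariant. They therefore depend only on absolute values through degree $5$ on K3 and through degree $6$ on the quintic, although their limit does not. On the quintic, $\abs{M_1}^2-\sum x_i^7$ is the invariant $J_7$ used by Eng \cite{eng}, who observes that it is not a function of the absolute values.

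\section{Discussion}

We have shown that the extrinsic symmetries of $\norm{\nabla Q}$ do not in general pass to the Ricci-flat potential. On a Fermat manifold, the phase of any one coordinate can be removed from $\phi$. For $d\geq2$, the phases of two coordinates can never be removed at once. The torus is an exception because its flat metric does have local rotations.

Several results of \cite{mm} are unaffected. Their integration weights identity and their formula at the pseudo-origin do not use the conjecture, and their approximations remain as accurate as reported. Their formula on the equimodular locus \cite[Proposition 6.5]{mm} was derived from the conjecture, and we do not decide whether it is true.

Our results also have limits. Firstly, the proof gives no numerical value for $\phi^*-\phi$ or for $\sigma_0$, so we do not claim that the training plateau reported for ModNet is the floor of Theorem~\ref{thm:floor}. Certified metrics such as that of \cite{douglas} may allow these quantities to be estimated. Secondly, for $d\geq4$ we have not shown that the null set in Theorem~\ref{thm:main}(c) is empty. Finally, when $Q$ has exactly two blocks, we exclude only smooth extensions. The last two restrictions do not concern the Fermat or $0$--$1$ mixed families.

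\appendix
\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:group}}
\label{app:group}

We use a unitary version of Harrison's theory of the centre of a form \cite{harrison,huang}. The link between splittings and forms with equal Jacobian ideals is also known \cite{wang}.

Let $\Theta$ be the symmetric $N$-linear form with $\Theta(Z,\dots,Z)=Q(Z)$. If $\Theta(v,\cdot,\dots,\cdot)=0$, then $\nabla Q(v)=0$ and so $v=0$. Let $\mathcal C$ be the space of matrices $C$ with $\Theta(Cv_1,v_2,\dots)=\Theta(v_1,Cv_2,\dots)$. Such a matrix can be moved between any two slots. For $C,C'\in\mathcal C$, since $N\geq3$,
\begin{equation*}
    \Theta(CC'v_1,v_2,v_3,\dots)=\Theta(v_1,Cv_2,C'v_3,\dots)=\Theta(C'Cv_1,v_2,v_3,\dots).
\end{equation*}
Hence $CC'=C'C$, and it follows that $\mathcal C$ is a commutative algebra.

An orthogonal decomposition is a splitting exactly when its projections lie in $\mathcal C$. Products of such projections give a common refinement of any two splittings, so there is a unique finest one. The group $\Gamma_Q$ permutes its subspaces and therefore normalises $T_Q$. Both groups lie in $G_Q$, the latter because $\norm{\nabla Q}^2=\sum\norm{\nabla Q_j}^2$.

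Conversely, let $A\in G_Q$ and $Q'=Q\circ A$, so that $\norm{\nabla Q'}=\norm{\nabla Q}$. Polarising gives
\begin{equation*}
    \langle\nabla Q'(Z),\nabla Q'(Y)\rangle=\langle\nabla Q(Z),\nabla Q(Y)\rangle\qquad\text{for all }Z,Y .
\end{equation*}
Hence $\nabla Q'=C^T\nabla Q$ for a constant unitary matrix $C$. The symmetric form of $Q'$ is then $\Theta(Cv_1,v_2,\dots)$, so $C\in\mathcal C$. The spectral projections of $C$ are orthogonal and are polynomials in $C$. They thus define a splitting, and $C\in T_Q$. Choosing $D\in T_Q$ with $D^N=C$, we get $Q'=Q\circ D$, and so $AD^{-1}\in\Gamma_Q$. \qed

\subsection{Proof of Lemma \ref{lem:harmonic}}
\label{app:harmonic}

Treat $\zeta=\bar z$ as an independent variable, and set
\begin{equation*}
    \rho=\sum z_i\zeta_i,\qquad \Delta=\sum\partial_{z_i}\partial_{\zeta_i},\qquad \delta=\sum\frac{\partial P}{\partial z_i}\,\partial_{\zeta_i}.
\end{equation*}
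For a polynomial $R$ and a holomorphic form $f(z)$ of degree $a$, direct differentiation and Euler's identity give
\begin{align}
    \Delta(P^sR)&=P^{s-1}\left(s\,\delta R+P\Delta R\right),\label{eq:leibniz}\\
    \Delta(f\rho^q)&=q(q+k-1+a)\,f\rho^{q-1}.\label{eq:radial}
\end{align}
Let $H$ be a polynomial as in the lemma.

\paragraph{Case $k=2$.}
The operator $L=\zeta_2\partial_{z_1}-\zeta_1\partial_{z_2}$ commutes with $\Delta$. So $f\mapsto L^qf$ sends binary forms of degree $p+q$ to harmonic polynomials of bidegree $(p,q)$. The coefficients of $L^qf$ in $\zeta$ are non-zero multiples of the $q$-th partial derivatives of $f$, so the map is injective. Both spaces have dimension $p+q+1$. Hence $H=L^qf$ with $\deg f=mN+2q$.

All $q$-th derivatives of $f$ are divisible by $P^m$. By Euler's identity, so are all derivatives of lower order. Thus $f$ vanishes to order at least $m+q$ at each of the $N$ distinct roots of $P$. Since $(m+q)N>mN+2q$, we conclude that $f=0$.

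\paragraph{Case $k\geq3$.}
Now $B=\{P=0\}\subset\PP^{k-1}$ is smooth and connected, and $K_B=\mathcal O(N-k)$ is ample. The ring $\mathcal R=\CC[z,\zeta]/(P)$ is a domain. The derivation $\delta$ acts on it, and $\delta\rho=NP=0$ there. We use the description of symmetric tensors by bihomogeneous polynomials, as in \cite{etesse}, to prove the following.

\medskip\noindent
\emph{Claim. If $R\in\mathcal R$ has bidegree $(a,b)$ with $a\leq b$ and $b\geq1$, and $\delta R\in\rho\mathcal R$, then $R\in\rho\mathcal R$.}
\medskip

Fix $[z]\in B$. On the hyperplane $\{\zeta:\rho=0\}$, the polynomial $R(z,\cdot)$ is constant along $\nabla P(z)$. It therefore descends to
\begin{equation*}
    \{\zeta:\rho=0\}/\CC\nabla P(z)=\left(\ker dP_z/\CC z\right)^*,
\end{equation*}
which is dual to the fibre of $TB\otimes\mathcal O(-1)$. So $R$ defines a section of $S^bTB\otimes\mathcal O(a-b)$. Multiplying by a non-zero section of $\mathcal O(b-a)$ and using Theorem~\ref{thm:kobayashi}, we see that this section is zero. Hence $R$ vanishes wherever $P=\rho=0$ and $z\neq0$.

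The equations $P=\rho=0$ define a complete intersection of pure dimension $2k-2$. Their differentials are independent away from the locus $z=0$, which has dimension $k<2k-2$. A generically reduced complete intersection is reduced, so $R$ lies in the ideal $(P,\rho)$. This proves the claim.

Suppose now that $\delta R=0$ in $\mathcal R$ and $a\leq b$. Since $\mathcal R$ is a domain and $\delta\rho=0$, we can apply the claim $b$ times. This gives $R=\rho^bR_0$ with $R_0$ of bidegree $(a-b,0)$, that is,
\begin{equation}
\label{eq:kernel}
    R=0\ \text{ if }a<b,\qquad R\in\CC\rho^b\ \text{ if }a=b .
\end{equation}

Assume that $H\neq0$, and write $H=P^sR$ with $s\geq m$ and $R$ not divisible by $P$. Then $R$ has bidegree $(q-(s-m)N,q)$, and \eqref{eq:leibniz} gives $\delta R=0$ in $\mathcal R$. By \eqref{eq:kernel} we must have $s=m$ and
\begin{equation*}
    H=cP^m\rho^q+P^{m+1}R',\qquad c\neq0,
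\end{equation*}
where $R'$ has bidegree $(q-N,q)$. Substituting into $\Delta H=0$ and using \eqref{eq:leibniz} and \eqref{eq:radial}, we obtain
\begin{equation*}
    \delta R'=c'\rho^{q-1}\ \text{ in }\mathcal R,\qquad c'=-\frac{c\,q(q+k-1+mN)}{m+1}\neq0 .
\end{equation*}
Applying the claim $q-1$ times gives $R'=\rho^{q-1}R''$ in $\mathcal R$, with $\delta R''=c'$. But $R''$ has bidegree $(1-N,1)$, so it is zero. This contradiction completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:fermat}}
\label{app:fermat}

Take $F=Z_0^N+Z_1^N$ and $P=\sum_{i=1}^dz_i^N$, with $K$ as in \eqref{eq:K}. For $I\subset\{1,\dots,d\}$ of size $k$, let $P_I=\sum_{i\in I}z_i^N$ and $\rho_I=\sum_{i\in I}\abs{z_i}^2$, and write $y$ for the remaining variables. The germ $(\gamma(u+\sum y_j^N),y)$ shows that $(y,z_I)$ are coordinates of the kind used in Section~\ref{sec:formal}, for the circle that rotates $z_I$. So formal symmetry for this circle means $K\in\mathcal A_{P_I}$.

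Suppose this holds for one $I$. The potential $K$ is invariant under permutations of the $z_i$, so it holds for every $I$ of size $k$. It is also invariant under multiplying each $z_i$ by an $N$-th root of unity, and hence $g\fl(o)$ is a multiple of the identity. Since $P\in\mathcal A_{P_I}$, the substitution of Proposition~\ref{prop:term} preserves each of these rings. Dropping the tildes, we obtain a harmonic polynomial $H\neq0$ of bidegree $(q+mN,q)$, with $m,q\geq1$, that lies in every $\mathcal A_{P_I}$.

We first show that, for $s\geq1$, the part of $H$ with charge $sN$ in $z_I$ has the form
\begin{equation}
\label{eq:structure}
    P_I^s\sum_{j\geq0}\rho_I^j\,f_j(y,\bar y).
\end{equation}
Let $H_j$ be the part of bidegree $(j+sN,j)$ in $z_I$. It is divisible by $P_I^s$, so $H_0=P_I^sf_0$. Harmonicity gives $\Delta_IH_{j+1}=-\Delta_yH_j$. Suppose that $H_j=P_I^s\rho_I^jf_j$, and put
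\begin{equation*}
    f_{j+1}=-\frac{\Delta_yf_j}{(j+1)(j+k+sN)} .
\end{equation*}
By \eqref{eq:radial}, the difference $H_{j+1}-P_I^s\rho_I^{j+1}f_{j+1}$ is harmonic in $z_I$. It vanishes by Lemma~\ref{lem:harmonic}, applied to each coefficient in $y,\bar y$. This proves \eqref{eq:structure}.

Each monomial $z^\alpha\bar z^\beta$ of $H$ has $\alpha-\beta=Nc$, where $c\in\ZZ^d$ and $\sum c_i=m$. Let $\Lambda$ be the finite set of vectors $c$ that occur, and write $c_I=\sum_{i\in I}c_i$. Expanding $P_I^s$ in \eqref{eq:structure} shows two things whenever $c\in\Lambda$ and $c_I>0$. The entries $c_i$ with $i\in I$ are non-negative. Moreover, replacing them by any non-negative integers with the same sum gives another element of $\Lambda$.

Choose $c\in\Lambda$ with the largest possible single entry, say $c_1$. Let $I\ni1$ index the $k$ largest entries of $c$, so that $c_I\geq km/d>0$. The other entries in $I$ are non-negative, and they must vanish, since otherwise we could increase $c_1$. As $k\geq2$, this gives $c_i\leq0$ for all $i\neq1$. Then every $I\ni1$ has $c_I\geq m>0$, so all entries are non-negative. Therefore $c=(m,0,\dots,0)$.

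The corresponding part of $H$ is $z_1^{mN}G(\abs{z_1}^2,\dots,\abs{z_d}^2)$, with $G\neq0$ homogeneous of degree $q$. It is harmonic, because $\Delta$ preserves $\alpha-\beta$. By \eqref{eq:structure}, for every $I\ni1$ the polynomial $G$ depends on the variables in $I$ only through their sum. So all first derivatives of $G$ agree, and this part is a non-zero multiple of $z_1^{mN}\norm{z}^{2q}$. By \eqref{eq:radial} in $d$ variables it is not harmonic, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:generic}}
\label{app:generic}

The set $\mathcal U$ is the complement of a proper algebraic subset of a complex vector space, so it is connected. Let $\mathcal V$ be the manifold of pairs $(Q,o)$ with $Q\in\mathcal U$ and $o\in X_Q\cap\PP(V_1)$. The projection $\mathcal V\to\mathcal U$ is a proper submersion. Its fibres are connected because $\dim V_1\geq3$, so $\mathcal V$ is connected.

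Near any $(Q_0,o_0)$, the implicit function theorem lets us choose $\gamma$ analytically in $(Q,o)$. We claim that every non-constant Taylor coefficient of $\phi$ at $o$ is then real analytic in $(Q,o)$. After a unitary change of $V_1$ depending analytically on $o$, we may assume $o=o_0$. Nearest-point projection identifies $X_Q$ with $X_{Q_0}$, analytically in $Q$ and fixing $o_0$.

Under this identification, the Monge--Amp\`ere operator is a real analytic map of $Q$, $\kappa\in\RR$ and $\phi\in C^{j+2,1/2}$, with values in $C^{j,1/2}$. We normalise by $\phi(o_0)=0$. Up to a positive factor, the derivative of this map in $(\phi,\kappa)$ at a solution is
\begin{equation*}
    (\dot\phi,\dot\kappa)\mapsto\Delta_{g\fl}\dot\phi-\dot\kappa/\kappa ,
\end{equation*}
which is an isomorphism. By the analytic implicit function theorem and uniqueness, $\phi$ depends analytically on $Q$ in $C^{j+2,1/2}$ for every $j$. This proves the claim.

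In each degree, the multiples of $P^m$ form a subspace of constant dimension that varies analytically with $Q$. By \eqref{eq:divisible}, the set $\mathcal Z\subset\mathcal V$ of formally symmetric pairs is therefore locally the common zero set of a family of real analytic functions. As $\mathcal V$ is connected, $\mathcal Z$ is either all of $\mathcal V$ or a closed null set. The Fermat polynomial, in an orthonormal basis adapted to the decomposition, lies in $\mathcal U$. So Proposition~\ref{prop:fermat} excludes the first case.

The exceptional polynomials are those whose entire fibre lies in $\mathcal Z$. They form a closed set because the projection is open, and a null set by Fubini's theorem. \qed

\end{document}
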